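\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Problem}[Th]{Problem}
\theoremstyle{remark}
\newtheorem{R}[Th]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On Universal Sequences in Bernstein's Lethargy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strictly decreasing null sequence $d=(d_n)$ is universal if, for every chain of closed subspaces of every Banach space, it is the sequence of best approximations of some element. We show that universality is controlled from both sides by the number $\gamma(d)=\varlimsup_N\min_{n\le N-2}(d_n-d_{n+1})/d_N$. It holds if $\gamma(d)>2$ and fails if $\gamma(d)<10^{-3}$, and over the reals the constant $2$ is best possible. This gives an exact classification up to comparability of the gaps $d_n-d_{n+1}$, an exact description of the sequences having a universal majorant, and a critical ratio for geometric decay. We also prove that the lethargy theorem holds in $L_2([0,1];B)$ only if $B$ is a Hilbert space.
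\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an infinite dimensional Banach space over $\F$ ($=\mathbb R$ or $\mathbb C$). A {\em chain} in $X$ is a sequence $Y_1\subsetneq Y_2\subsetneq\cdots$ of closed subspaces of arbitrary dimensions. For $x\in X$ put
\[
E_n(x):=\inf_{y\in Y_n}\|x-y\|.
\]
Let $\mathscr D$ be the set of strictly decreasing sequences of positive numbers with limit $0$. The {\em gaps} of $d\in\mathscr D$ are the numbers $\Delta_n:=d_n-d_{n+1}$.

\begin{D}
A chain realizes $d\in\mathscr D$ if some $x\in X$ satisfies $E_n(x)=d_n$ for all $n$. The sequence $d$ is universal if it is realized by every chain in every Banach space over $\F$.
\end{D}

Bernstein's lethargy problem asks which sequences are realized by which chains. The following facts are known.\smallskip

\noindent (1) (Bernstein \cite{Be}, Timan \cite{T})

{\em A chain of finite dimensional subspaces realizes every $d\in\mathscr D$.}\smallskip

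\noindent (2) (Tyuremskikh \cite{Ty})

{\em A chain in a Hilbert space realizes every $d\in\mathscr D$.}\smallskip

\noindent (3) (Borodin \cite{Bo}; the case of equality is treated by Aksoy and Peng \cite{AP1})

{\em If $d_n\ge\sum_{k>n}d_k$ for all large $n$, then $d$ is universal.}\smallskip

\noindent (4) (Konyagin \cite{Ko})

{\em For every chain in a real Banach space and every nonincreasing null sequence there is $x$ with $d_n\le E_n(x)\le 8d_n$ for all $n$.}\smallskip

\noindent The constant $8$ is lowered to $4$ in \cite{AP1}. Skvortsov \cite{Sk} enlarged the class in (3) and applied this to the constant in (4).

Statement (1), transferred to chains $V_n\otimes B$ in tensor products, is the tool by which Brudnyi \cite{Br} separates Bernstein classes of quasianalytic elements. There the spaces $V_n$ are finite dimensional. In this paper we ask which sequences can still be prescribed when nothing is assumed about dimensions. Conditions like (3) are only sufficient, and they restrict every large $n$. We find one quantity that gives both a sufficient and a necessary condition. Like Bernstein's quasianalyticity condition, it involves only a subsequence of indices. Accordingly, universal sequences obey analogs of the Mazurkiewicz and Markushevich theorems on quasianalytic functions.

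The results are stated and discussed in Section~2. Subsection~2.1 contains the criterion and its consequences, subsection~2.2 concerns the constant in (4), and subsection~2.3 gives a converse to (2) for Bochner spaces. The proofs occupy Sections~3--5.

\section{Main Results}
\subsection{Universal Sequences}
For $d\in\mathscr D$ we set
\[
\gamma(d):=\varlimsup_{N\to\infty}\ \frac1{d_N}\min_{1\le n\le N-2}\Delta_n\in[0,\infty].
\]

\begin{Th}\label{main}
{\rm (1)} If $\gamma(d)>2$, then $d$ is universal.

\noindent{\rm (2)} If $\gamma(d)<10^{-3}$, then $d$ is not universal. A chain that does not realize $d$ exists in $C[0,1]$, and one with dense union exists in $\ell_1$.

\noindent{\rm (3)} Let $\F=\mathbb R$. For each $C<2$ there is a nonuniversal $d$ with $\gamma(d)\ge C$.
\end{Th}

Any finite number of the equations $E_n(x)=d_n$ can be solved, so the issue is compactness. If the gaps before $N$ are large compared with $d_N$, the part of $x$ beyond $Y_N$ can be compensated by a vector from a fixed compact set. If one of them is small, a suitable norm forces $x$ to contain an enlarged and shifted copy of that part.

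Call two sequences in $\mathscr D$ {\em equivalent} if the ratios of their gaps are bounded away from $0$ and $\infty$. For equivalence classes the criterion is exact.

\begin{C}\label{classes}
All sequences equivalent to $d$ are universal if and only if $\gamma(d)=\infty$. None of them is universal if and only if $\gamma(d)=0$.
\end{C}

We can also say exactly how slowly a universal sequence may decrease.

\begin{C}\label{major}
Let $(c_n)$ be a positive nonincreasing null sequence. There is a universal $d$ with $d_n\ge c_n$ for all $n$ if and only if $\varliminf_{n\to\infty}nc_n=0$.
\end{C}

Thus no universal sequence majorizes $1/n$, although some universal sequences are not summable. Next, equip $\mathscr D$ with the metric $\sum_n|\Delta_n-\Delta_n'|$. It is then a $G_\delta$ subset of real $\ell_1$, hence a Baire space.

\begin{C}\label{baire}
Universal sequences form a comeager subset of $\mathscr D$, and every $d\in\mathscr D$ is a sum of two universal sequences.
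\end{C}

Theorem \ref{main}\,(1) is a special case of a finer result. For $N\ge2$ put $r_N=r_{N-1}:=d_N$,
\begin{equation}\label{rec}
r_n:=\max\left\{r_{n+1},\ d_{n+1}-\Delta_n\,\frac{d_{n+1}-r_{n+2}}{2r_{n+2}}\right\},\qquad n=N-2,\dots,1,
\end{equation}
and $\rho_N(d):=r_1$.

\begin{Th}\label{fine}
If $\inf_N\rho_N(d)=0$, then $d$ is universal. This is the case if, for infinitely many $N$,
\begin{equation}\label{barrier}
\Delta_n\ge 2d_N\quad\text{for all}\quad n\le N-2.
\end{equation}
\end{Th}

\begin{R}
Condition \eqref{barrier} covers statement (3) of the Introduction. Under the hypothesis of (3), $d_m\ge2\sum_{k\ge m+2}d_k$ for large $m$. Summation then shows that $\Delta_n<2d_{n+2}$ cannot hold for all $n\ge m$. Hence $\Delta_{N-2}\ge2d_N$ for infinitely many $N$. For large $n\le N-3$ the hypothesis gives $\Delta_n\ge d_{N-1}+d_N$, and the finitely many remaining $n$ do not matter as $N\to\infty$.
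\end{R}

Among geometric progressions, (3) covers the ratios $q\le\frac12$. Let $q_0=0.728\ldots$ be the real root of $q(1+q)^2=8(1-q)$.

\begin{Th}\label{ratio}
There is a number $q_*=q_*(\F)\in[q_0,1)$ such that $d\in\mathscr D$ is universal if $\varlimsup d_{n+1}/d_n<q_*$ and is not universal if $\varliminf d_{n+1}/d_n>q_*$.
\end{Th}

\begin{R}
Theorem \ref{main} does not decide individual sequences with $10^{-3}\le\gamma(d)\le2$, and the constant $10^{-3}$ is not optimized. Over $\mathbb R$ some such range is unavoidable. The sequence $(0.72^n)$ is universal and has $\gamma<0.55$, while there are nonuniversal sequences with $\gamma$ close to $2$.
\end{R}

\subsection{Approximate Realization}
Let $C_*$ be the infimum of the numbers $C$ with the following property: for every chain and every positive nonincreasing null sequence there is $x$ with $d_n\le E_n(x)\le Cd_n$ for all $n$.

\begin{Th}\label{kon}
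We have $1<C_*\le1+\sqrt2$. Moreover, there is a chain for which no $x$ satisfies $1\le nE_n(x)\le1+10^{-4}$ for all large $n$.
\end{Th}

So even the relation $E_n(x)\sim1/n$ cannot be prescribed in general. The upper bound improves those of \cite{Ko,AP1}. We have not been able to compare it, or the number $q_0$, with the numerical bounds of \cite{Sk}.

\begin{Problem}
Find $q_*$ and $C_*$.
\end{Problem}

\subsection{A Characterization of Hilbert Spaces}
Our last result concerns arbitrary chains in the Bochner tensor product of $L_2$ with a Banach space $B\neq\{0\}$.

\begin{Th}\label{boch}
Every chain in $L_2([0,1];B)$ realizes every $d\in\mathscr D$ if and only if $B$ is isometric to a Hilbert space.
\end{Th}

\begin{R}
For $B=\ell_r^2$ with $r\ne2$ close to $2$, the space $L_2([0,1];B)$ is uniformly convex, uniformly smooth and arbitrarily close to a Hilbert space in the Banach--Mazur distance. In particular, reflexivity does not imply the lethargy theorem, contrary to the announcement in \cite{AP2}.
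\end{R}

\section{Proofs of Results of Subsection~2.1}
We shall often use the following step:
\begin{equation}\label{step}
\text{if } E_{n+1}(x)<c,\text{ then } E_n(x')=c\text{ for some } x'\in x+Y_{n+1}.
\end{equation}
Indeed, take $\hat x\in x+Y_{n+1}$ with $\|\hat x\|<c$ and $v\in Y_{n+1}$ with $E_n(v)=1$. Then $E_n(\hat x+\lambda v)=c$ for some $\lambda\in[0,2c]$. The step does not change $E_j$ for $j>n$.

It follows that $d$ is universal if some tail $(d_n)_{n\ge m}$ is. The converse holds as well, since any chain can be preceded by $m-1$ further subspaces after passing to $X\oplus_1\F^{m-1}$.

\subsection{Proofs of Theorems \ref{fine} and \ref{main}\,(1)}
Fix a chain and $d\in\mathscr D$.

\begin{Lm}\label{stab}
For all $m$ and $\eta>0$ there is $\e>0$ with the following property. If $E_m(x)=d_m$ and $|E_n(x)-d_n|\le\e$ for $n<m$, then some $y\in Y_m$ with $\|y\|\le\eta$ satisfies $E_n(x+y)=d_n$ for all $n\le m$.
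\end{Lm}
\begin{proof}
Suppose that $E_{n+1}(x)=d_{n+1}$ and $|E_n(x)-d_n|\le\e\le\Delta_n/4$. Take $h\in Y_{n+1}$ with $E_n(x-h)<d_{n+1}+\Delta_n/4$. Then $E_n(h)<2d_n$, so we may assume that $\|h\|\le2d_n$. The convex function $\varphi(t):=E_n(x+th)$ satisfies $\varphi(0)-\varphi(-1)\ge\Delta_n/2$. Hence $\varphi(-s)\le d_n\le\varphi(s)$ for $s=2\e/\Delta_n$. Thus the $n$th equation is restored by adding a vector of $Y_{n+1}$ of norm at most $4d_n\e/\Delta_n$. Apply this for $n=m-1,\dots,1$ in turn.
\end{proof}

\begin{Lm}\label{merge}
Let $r>\rho_N(d)$. There is a compact set $F\subset X$ such that for each $w$ with $E_N(w)=d_N$ some $x\in w+Y_N$ satisfies $\dist(x,F)\le r$ and $E_n(x)=d_n$ for all $n\le N$.
\end{Lm}
\begin{proof}
For $\e\ge0$ put $r_N=r_{N-1}:=d_N+\e$ and
\[
\mu_n:=\frac{d_n-r_{n+1}}{d_n+r_{n+1}},\qquad
r_n:=\max\left\{r_{n+1},\ \frac{d_{n+1}+\e-\mu_{n+1}d_n}{1-\mu_{n+1}}\right\}\quad(n\le N-2).
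\]
For $\e=0$ this is \eqref{rec}, and then $0<r_{n+1}\le d_{n+1}$. By continuity we can fix $\e>0$ so that $r_1<r$, and $0<\mu_n<1$ and $\e<\Delta_n$ for $n<N$.

We prove the following by downward induction on $n<N$. There are a compact set $F_n$, independent of $w$, and a vector $x=y+z\in w+Y_N$ with $y\in F_n$, $E_j(x)=d_j$ for $n\le j\le N$, and
\begin{equation}\label{inv}
\|z\|\le r_n,\qquad \|z\|+\mu_nE_n(y)\le d_n.
\end{equation}
The case $n=1$ is the lemma. Fix $v_n\in Y_{n+1}$ with $E_n(v_n)=1$, and note that
\begin{equation}\label{ident}
r_{n+1}+\mu_n(d_n+r_{n+1})=d_n.
\end{equation}

For $n=N-1$ take $z\in w+Y_N$ with $\|z\|\le r_N$, and $y=\lambda v_n$ with $0\le\lambda\le2d_n$ and $E_n(y+z)=d_n$. Then $E_n(y)\le d_n+r_N$, so \eqref{inv} follows from \eqref{ident}.

Now let $x=y+z$ be given at level $n+1$. By compactness there is a finite set $G\subset Y_{n+1}$ such that for each $y\in F_{n+1}$ some $\hat y\in y+G$ has $\|\hat y\|<E_{n+1}(y)+\e$. In particular, $\|\hat y\|\le d_n+r_{n+1}$. Choose also $\hat x\in x+Y_{n+1}$ with $\|\hat x\|\le d_{n+1}+\e<d_n$. We consider two cases.

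(a) $E_n(\hat y+z)\le d_n$. Put $z':=z$ and $y':=\hat y+\lambda v_n$, where $\lambda\in[0,2d_n]$ is such that $E_n(y'+z')=d_n$. Then \eqref{inv} follows from \eqref{ident} as before.

(b) $E_n(\hat y+z)>d_n$. There is $\theta\in(0,1)$ such that
\[
y':=\theta\hat y,\qquad z':=\theta z+(1-\theta)\hat x
\]
satisfy $E_n(y'+z')=d_n$. By \eqref{ident},
\[
\|z'\|+\mu_n\|y'\|\le\theta(\|z\|+\mu_n\|\hat y\|)+(1-\theta)\|\hat x\|\le d_n.
\]
In the same way, the induction hypothesis gives $\|z'\|+\mu_{n+1}\|y'\|\le d_{n+1}+\e$. Since $\|y'\|\ge d_n-\|z'\|$, this yields $\|z'\|\le r_n$.

In both cases $y'+z'\in x+Y_{n+1}$, and $y'$ belongs to the compact set $F_n:=[0,1]\cdot(F_{n+1}+G)+[0,2d_n]\cdot v_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
Put $N_0=1$. Given $N_{i-1}$, let $\e_i\le2^{-i}$ be provided by Lemma \ref{stab} for $m=N_{i-1}$ and $\eta=2^{-i}$. Since all $\rho_N(d)$ are positive, we can choose $N_i>N_{i-1}$ with $\rho_{N_i}(d)<\e_i/4$. Let
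\[
S_i:=\{x: E_n(x)=d_n\text{ for all }n\le N_i\}.
\]
The vectors supplied by Lemma \ref{merge} for $N=N_i$ and $r=\e_i/4$ lie in $S_i$ and are covered by finitely many sets of diameter at most $\e_i$. So they have a finite nonempty $\e_i$-net $P_i\subset S_i$.

For each $p\in P_{i+1}$ we thus get $\Lambda p\in(p+Y_{N_i})\cap S_{i+1}$ and $\pi(p)\in P_i$ with $\|\Lambda p-\pi(p)\|\le\e_i$. As the sets $P_i$ are finite, there are $p_i\in P_i$ with $\pi(p_{i+1})=p_i$ for all $i$.

We construct $x_i\in(p_i+Y_{N_{i-1}})\cap S_i$, starting from $x_1=p_1$. The vector $x':=x_i+\Lambda p_{i+1}-p_i$ lies in $\Lambda p_{i+1}+Y_{N_{i-1}}$. Hence $E_n(x')=d_n$ for $N_{i-1}\le n\le N_{i+1}$. Also, $|E_n(x')-d_n|\le\e_i$ for smaller $n$. Lemma \ref{stab} turns $x'$ into $x_{i+1}$ with $\|x_{i+1}-x_i\|\le2^{1-i}$. The limit of $(x_i)$ realizes $d$.

Finally, under \eqref{barrier} the recursion \eqref{rec} gives $r_n=d_N$ for all $n$. This completes the proof and also establishes Theorem \ref{main}\,(1).
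\end{proof}

\subsection{Proof of Theorem \ref{main}\,(2)}
We begin with two devices for building norms.

Let $X$ be the $c_0$-sum of nonzero Banach spaces $V_i$, called blocks, and let $Z_i$ be the sum of the blocks preceding $V_i$. Let $p_i$ be seminorms such that $p_i(x)$ does not depend on $x_1,\dots,x_{i-1}$ and $\|x\|:=\sup_ip_i(x)$ is an equivalent norm. Suppose that, whatever the later blocks are, some value of $x_i$ gives $p_i(x)\le\sup_{j>i}p_j(x)$. Choosing $x_{i-1},\dots,x_1$ in turn, we obtain
\begin{equation}\label{sup}
\dist(x,Z_i)=\sup_{j\ge i}p_j(x).
\end{equation}
In particular, $p_i(x)=\dist(x,Z_i)$ whenever $\dist(x,Z_i)>\dist(x,Z_{i+1})$.

Next, let $p$ be a continuous seminorm on a Banach space $W$. Let $\Phi$ map $\{p=1\}$ into the unit ball of a Banach space $V$, with $\Phi(\zeta\xi)=\zeta\Phi(\xi)$ for $|\zeta|=1$. By $\tilde p$ we denote the Minkowski functional of the closed convex hull of the set
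\[
\{(\Phi(\xi),\xi):p(\xi)=1\}\cup\{(v,\xi):\|v\|\le1,\ p(\xi)=0\}\subset V\times W.
\]
Its points will be called generators. Then $\tilde p$ is a seminorm, and
\[
\max\{\|v\|,p(\xi)\}\le\tilde p(v,\xi)\le\|v\|+2p(\xi),\qquad\min_v\tilde p(v,\xi)=p(\xi).
\]
Let $\ell,\ell'$ be real-linear functionals with $|\ell|\le p$ and $\|\ell'\|\le1$, and let $0\le\mu\le c$. If $\ell(\xi)-\mu\ell'(\Phi(\xi))\le c$ whenever $p(\xi)=1$, then, by checking the generators,
\begin{equation}\label{hull}
\ell(\xi)-\mu\ell'(v)\le c\,\tilde p(v,\xi)\quad\text{for all }(v,\xi).
\end{equation}

The map $\Phi$ will be built from a truncation followed by a shift. The idea goes back to Kakutani's map without fixed points \cite{Ka}; for Lipschitz maps without approximate fixed points see \cite{LS}. Let $M$ be a Hilbert space and $H:=\ell_2(\mathbb N;M)$. Let $Q_m$ be the projection onto the first $m$ coordinates, with $Q_0=0$. Hilbert norms are denoted by $|\cdot|$.

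\begin{Lm}\label{cut}
For $0<a<1$ there is a Lipschitz map $T_a$ of the unit sphere of $H$ into itself, commuting with unimodular scalars, such that $|Q_m\omega|\le a$ implies $Q_mT_a\omega=0$. The square of the Lipschitz constant of $T_{3/5}$ is at most $52$.
\end{Lm}
\begin{proof}
Put $t_j:=|Q_j\omega|$ and $K\omega:=\bigl((t_j-a)_+\omega_j\bigr)_j$. Then $|K\omega-K\omega'|\le(2-a)|\omega-\omega'|$ and
\[
|K\omega|^2=\sum_j(t_j-a)_+^2(t_j^2-t_{j-1}^2)\ge\int_a^1(t-a)^2\,2t\,dt=:I_a.
\]
Let $T_a\omega:=K\omega/|K\omega|$. Since $|u-v|^2\ge|u||v|\,\bigl|u/|u|-v/|v|\bigr|^2$, the square of its Lipschitz constant is at most $(2-a)^2/I_a$. For $a=3/5$ we have $I_a=24/625$, and the bound equals $1225/24$.
\end{proof}

\begin{Proposition}\label{obst}
Let $n_k\in\mathbb N$ and $\sigma_k\in(0,1)$, $k\ge1$, where $n_{k+1}\ge n_k+2$. There is a chain with dense union in a separable Banach space such that for no $x$ do the numbers $a_k:=E_{n_k}(x)$ and $b_k:=E_{n_k+1}(x)$ satisfy
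\begin{equation}\label{forb}
\sigma_kb_k\le a_{k+1}<b_k,\qquad a_k-b_k\le10^{-3}\sigma_ka_k\quad\text{for all large }k.
\end{equation}
\end{Proposition}
\begin{proof}
Let $M=\ell_2$, $T=T_{3/5}$, $\sigma_0=\frac12$ and $s_k=\frac25\sigma_k$. For $(f,u)\in M\times H$ put
\[
\xi_k(f,u):=(s_kf,u_1,u_2,\dots)\in H,\qquad p_k(f,u):=(1-s_k)|f|+|\xi_k(f,u)|.
\]
Then $p_k\ge\max\{|f|,|u|\}$, $p_k(0,u)=|u|$ and $|\xi_k|\ge s_kp_k$. Define $\tilde p_k$ by means of $\Phi_k:=T(\xi_k/|\xi_k|)$.

Take the blocks $u_0,f_0,u_1,f_1,\dots$, where now $u_k\in H$ and $f_k\in M$. To $u_k$ and $f_k$ we assign the seminorms $\tilde p_k(u_k,f_k,u_{k+1})$ and $p_k(f_k,u_{k+1})$. The hypotheses of \eqref{sup} are satisfied. Let $Y_{n_k}$ and $Y_{n_k+1}$ be the sums of the blocks preceding $u_k$ and $f_k$, respectively. The remaining members of the chain can be inserted because $\dim M=\infty$.

Suppose that $x$ satisfies \eqref{forb} for $k\ge k_0$. By \eqref{sup},
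\[
\tilde p_k(u_k,f_k,u_{k+1})\le a_k,\qquad p_k(f_k,u_{k+1})=b_k>0.
\]
Let $\omega_k$ be the unit vector in the direction of $\xi_k(f_k,u_{k+1})$. Let $e\in M$ be a unit vector with $\langle f_k,e\rangle=|f_k|$, and put
\[
\ell(f,u):=(1-s_k)\re\langle f,e\rangle+\re\langle\xi_k(f,u),\omega_k\rangle .
\]
Then $|\ell|\le p_k$ and $\ell(f_k,u_{k+1})=b_k$. If $p_k(f,u)=1$ and $\omega$ is the direction of $\xi_k(f,u)$, then
\[
1-\ell(f,u)\ge\frac{s_k}2|\omega-\omega_k|^2\ge\frac{s_k}{104}|T\omega-T\omega_k|^2
=\frac{s_k}{52}\bigl(1-\re\langle T\omega,T\omega_k\rangle\bigr).
\]
So \eqref{hull} applies with $\mu=s_k/52$ and $c=1-\mu$. It gives
\begin{equation}\label{label}
\re\langle u_k,T\omega_k\rangle\ge a_k-\frac{130}{\sigma_k}(a_k-b_k)\ge0.87\,a_k .
\end{equation}

We claim that $|Q_m\omega_k|\le\frac35$ for all $m\ge0$ and $k\ge k_0$. This is trivial for $m=0$. If it holds for $m$, then $Q_mT\omega_{k+1}=0$, and \eqref{label} yields $|(I-Q_m)u_{k+1}|\ge0.87a_{k+1}$. On the other hand, $|u_{k+1}|\le a_{k+1}$ and $s_k|f_k|\le s_kb_k\le\frac25a_{k+1}$. Therefore
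\[
|(I-Q_{m+1})\omega_k|^2\ge\frac{0.87^2}{1.16}>\frac{16}{25},
\]
which proves the claim for $m+1$. Letting $m\to\infty$ contradicts $|\omega_k|=1$.
\end{proof}

An infinite sequence $(n_k)$ will be called a {\em $c$-path} for $d$ if $n_{k+1}\ge n_k+2$ and $\Delta_{n_k}\le c\,d_{n_{k+1}}$ for all $k$.

\begin{Lm}\label{path}
If $\gamma(d)<c<\infty$, then $d$ has a $c$-path. A sequence having a $10^{-3}$-path is not universal.
\end{Lm}
\begin{proof}
Draw an arrow $n\to N$ if $n\le N-2$ and $\Delta_n\le cd_N$. Finitely many arrows leave each $n$, and an arrow enters each large $N$. Hence every integer can be reached from a fixed finite set, and K\"onig's lemma gives an infinite path. For the second statement apply Proposition \ref{obst} with $\sigma_k=d_{n_{k+1}}/d_{n_k+1}$.
\end{proof}

It remains to transfer the chain from the separable space $X$ of Proposition \ref{obst}. By the Banach--Mazur theorem, $X$ embeds isometrically in $C[0,1]$. A function whose distances to the $Y_n$ tend to zero belongs to $X$, so the chain does not realize $d$ in $C[0,1]$ either. Also, $X$ is an isometric quotient of $\ell_1$, and passing to preimages preserves both the distances and the density of the union.\qed

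\subsection{Proof of Theorem \ref{main}\,(3)}
\begin{proof}
Let $0<C<2$. Choose $\beta,\theta>0$ with $\beta+\theta<1$ and $\lambda:=2\beta+\theta>C$. Put
\[
\e_0:=\theta(\lambda-C)/\lambda^2,\qquad a:=(1-\e_0^2/64)^{1/2}.
\]
After that we take $R$ sufficiently large. Let $H=\ell_2$, and let $H^+$ be the set of its unit vectors with nonnegative coordinates. We norm $V:=\mathbb R\times H$ by
\[
\|(g,u)\|:=\max\Bigl\{|g|,\ |u|,\ \sup_{e\in H^+}|2\langle u,e\rangle-g|\Bigr\}.
\]
Note that $\|(1,e)\|=1$ for $e\in H^+$.

Put $S_+=2R$ and $S_-=3R$. For either sign write $S=S_\pm$, $\tau=\lambda/S$ and $\psi=\pm h/R-\beta g$. For $t,h\in\mathbb R$ and $v=(g,u)\in V$ define
\[
p_\pm(t,h,v):=\max\Bigl\{|t|+|\psi|,\ \ (1-\tau)|t|+\sup_{e\in H^+}|(1-\tau)\psi+2\beta\langle u,e\rangle|+\theta|u|\Bigr\}.
\]
Since $\beta+\theta<1$, for large $R$ we have $p_\pm(0,h,v)\le\max\{|h|,\|v\|\}$. Define $\tilde p_\pm$ by means of the $H$-valued map $\Phi_\pm:=u/\max\{|u|,\tau/\theta\}$.

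For $f\in\mathbb R$ and $w^\pm\in H$ put
\[
\xi:=(f,w_1^+,w_1^-,w_2^+,w_2^-,\dots)\in H,\qquad p(\xi):=|\xi|/2.
\]
Let $e(\xi)\in H^+$ be the coordinatewise modulus of $T_a(\xi/|\xi|)$. Define $\tilde p$ by means of the $V$-valued map
\[
\Phi(\xi):=\max\{-1,\min\{1,f\}\}\cdot(1,e(\xi)).
\]
This map is odd. On $\{p=1\}$ it is Lipschitz with respect to $p$, with a constant $L\ge2$ independent of $R$.

Our space consists of consecutive groups of seven blocks. Put $D_k:=(4R+C)^{-k}$. The table lists the blocks of the $k$th group, their seminorms, and the corresponding terms of $d$:
\[
\begin{array}{c|c|c}
\text{block}&\text{seminorm}&d_n/D_{k+1}\\ \hline
v_k&\tilde p(v_k,\xi_k)&4R+C\\
f_k&p(\xi_k)&4R\\
w_k^-&\tilde p_-(w_k^-,t_k^-,h_k,v_{k+1})&3R+C\\
t_k^-&p_-(t_k^-,h_k,v_{k+1})&3R\\
w_k^+&\tilde p_+(w_k^+,t_k^+,h_k,v_{k+1})&2R+C\\
t_k^+&p_+(t_k^+,h_k,v_{k+1})&2R\\
h_k&|h_k|&R
\end{array}
\]
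Here $\xi_k$ is formed from $f_k$ and $w_k^\pm$. All gaps preceding the term $D_{k+1}$ are at least $CD_{k+1}$, so $\gamma(d)\ge C$. The hypotheses of \eqref{sup} hold, and we take $Y_n=Z_n$.

Suppose that $x$ realizes $d$. Then each seminorm takes the value listed beside it. Put $e_k:=e(\xi_k)$.

{\em Step 1.} Let $p(\xi)=1$ and $\tilde p(v,\xi)\le1+\eta$. Then $(v,\xi)/(1+\eta)$ is a limit of convex combinations $\sum\alpha_i(v^i,\xi^i)$ of generators. Since $p$ is a Hilbert norm, $\sum\alpha_ip(\xi^i-\xi)^2\le2\eta+o(1)$. Also, $\|v^i-\Phi(\xi)\|\le Lp(\xi^i-\xi)$. Hence $\|v/(1+\eta)-\Phi(\xi)\|\le L\sqrt{2\eta}$.

In our case $|\xi_k|=8RD_{k+1}$ and $|w_k^\pm|\le(3R+C)D_{k+1}$, so $|f_k|\ge4RD_{k+1}$. Consequently,
\[
\|v_k/D_k-\sgn(f_k)(1,e_k)\|\le\e_R:=L\sqrt{C/(2R)}.
\]

{\em Step 2.} Fix $k$. Rescale $x$, changing its sign if necessary, so that $D_{k+1}=1$ and $f_{k+1}>0$. Write $v_{k+1}=(g,u)$ and $e=e_{k+1}$. Then $|g|\le1$, $|u|\le1$ and $\langle u,e\rangle\ge1-\e_R$.

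Choose the sign for which $\pm h_k=R$, and write $t=t_k^\pm$, $w=w_k^\pm$. Then $\psi=1-\beta g>0$. The second entry in the definition of $p_\pm$ is at most $(1-\tau)(|t|+\psi)+\lambda$. Since $p_\pm=S$ and $\tau S=\lambda$, this forces $|t|+\psi=S$. Take $\varsigma=\pm1$ with $\varsigma t=|t|$, and consider the following functional of the primed variables:
\[
\ell:=(1-\tau)(\varsigma t'+\psi')+\lambda\langle u',e\rangle.
\]
It satisfies $|\ell|\le p_\pm$, and at our point it is at least $S-\lambda\e_R$.

On the set $\{p_\pm=1\}$ we have
\[
\ell\le1-\tau+\lambda\langle u',e\rangle,\qquad \ell\le1-\theta\bigl(|u'|-\langle u',e\rangle\bigr).
\]
These imply $\ell-\mu\langle\Phi_\pm,e\rangle\le1-\tau$ with $\mu:=\lambda\tau/\theta\ge\tau$. Indeed, use the first inequality if $|u'|\le\tau/\theta$ or $\langle u',e\rangle\le0$, and the second one otherwise. For large $R$ we have $\mu\le1-\tau$, so \eqref{hull} gives
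\[
\mu\langle w,e\rangle\ge S-\lambda\e_R-(1-\tau)(S+C)\ge\lambda-C-\lambda\e_R\ge(\lambda-C)/2 .
\]
Thus $\langle w,e\rangle\ge\e_0R=\e_0|\xi_k|/8$.

{\em Step 3.} If $Q_me_{k+1}=0$, Step~2 shows that $|(I-Q_{m+1})\xi_k|\ge\e_0|\xi_k|/8$. Hence $|Q_{m+1}\xi_k|\le a|\xi_k|$, and $Q_{m+1}e_k=0$ by Lemma \ref{cut}. By induction, $Q_me_k=0$ for all $m$ and $k$. This contradicts $|e_k|=1$.
\end{proof}

\subsection{Proof of Corollary \ref{classes}}
\begin{proof}
Passing to an equivalent sequence changes $\gamma$ by a bounded factor. So both ``if'' statements follow from Theorem \ref{main}.

Suppose that $\gamma(d)>c>0$, and put $K:=1+5/c$. Choose $1=m_1<N_1<m_2<N_2<\cdots$ inductively so that
\[
\Delta_n\ge cd_{N_i}\ \ (n\le N_i-2),\qquad \Delta_n\ge Kcd_{N_i}\ \ (n<m_i),\qquad Kd_{m_{i+1}}\le d_{N_i}.
\]
Multiply the gaps with $m_i\le n\le N_i-2$ by $K$, for every $i$. The resulting sequence $d'$ has $d'_{N_i}\le2d_{N_i}$. Hence $\gamma(d')\ge Kc/2>2$, and $d'$ is universal.

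Now suppose that $\gamma(d)<c<\infty$, where $c\ge1$. Take a $c$-path, and let $m^+$ denote the successor of $m$ on it. Put $\delta:=1/(4c)$. Starting from any point $m_1$ of the path, put $A_j:=d_{m_j^+}$ and let $m_{j+1}$ be the last point of the path with $d_{m_{j+1}}\ge\delta A_j$. Then
\[
m_{j+1}\ge m_j+2,\qquad A_{j+1}<\delta A_j,\qquad \Delta_{m_j}\le cA_j\le cd_{m_j+1}.
\]
It follows that $\sum_{i>j}\Delta_{m_i}\le A_j/3\le d_{m_j+1}/3$ and $d_{m_j}\le(c+1)d_{m_j+1}$.

Multiply the gaps $\Delta_{m_j}$ by $\e\in(0,1)$. Whatever $\e$ is, the resulting sequence satisfies
\[
d'_{m_{j+1}}\ge\frac23\,d_{m_{j+1}+1}\ge\frac{2\delta A_j}{3(c+1)}\ge\frac{2\delta}{3c(c+1)}\,\Delta_{m_j}.
\]
So for small $\e$ the sequence $(m_j)$ is a $10^{-3}$-path for $d'$. By Lemma \ref{path}, $d'$ is not universal.
\end{proof}

\subsection{Proof of Corollary \ref{major}}
\begin{proof}
For $m<N-1$ we have $\min_{n\le N-2}\Delta_n\le d_m/(N-1-m)$. Hence, if $\varliminf nd_n>0$, then $\gamma(d)\le d_m/\varliminf nd_n$ for every $m$. So $\gamma(d)=0$, and $d$ is not universal.

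Conversely, let $\varliminf nc_n=0$. Choose $1=N_1<N_2<\cdots$ so that the numbers $a_i:=c_{N_i}$ satisfy $4iN_{i+1}a_{i+1}\le a_i$. Put
\[
d_n:=a_i(2-n/N_{i+1}),\qquad N_i\le n<N_{i+1}.
\]
Then $d_n\ge c_n$. All gaps before $N_{i+1}$ are at least $a_i/N_{i+1}\ge2i\,d_{N_{i+1}}$, so $\gamma(d)=\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{baire}}
\begin{proof}
We use the category arguments of Mazurkiewicz and Ple\'sniak, as in \cite{Br}. Let $O_K$ be the set of $d$ such that $\min_{n\le N-2}\Delta_n>Kd_N$ for some $N\ge K+2$. This set is open. It is dense, because all gaps from some large index on can be made very small. Finally, $\gamma=\infty$ on $\bigcap_KO_K$.

Now fix $d$. For $t\in(0,1)^{\mathbb N}$ let $d^{\,t}$ be the sequence with gaps $t_n\Delta_n$. By the same argument, $\gamma(d^{\,t})=\infty$ for $t$ in a comeager subset of $(0,1)^{\mathbb N}$. This subset meets its image under $t\mapsto1-t$, and $d=d^{\,t}+d^{\,1-t}$.
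\end{proof}

\subsection{Proof of Theorem \ref{ratio}}
\begin{proof}
First we show that if $d'$ is universal and $c_n:=d_n'/d_n$ is eventually nondecreasing, then $d$ is universal. Passing to tails, we may assume that $(c_n)$ is nondecreasing. Given a chain in $X$, consider the Banach space
\[
X':=\{x\in X/Y_1: c_nE_n(x)\to0\},\qquad\|x\|':=\sup_nc_nE_n(x),
\]
with the chain $Y_n/Y_1$. Choosing representatives of almost minimal norm in $X$, we see that the distances in $X'$ are $E_n'(x)=\sup_{j\ge n}c_jE_j(x)$. Some $x$ has $E_n'(x)=d_n'$ for all $n$. Since $d'$ strictly decreases, this forces $c_nE_n(x)=d_n'$, that is, $E_n(x)=d_n$.

Let $q_*$ be the supremum of those $q\in(0,1)$ for which $(q^n)$ is universal. Both implications of the theorem follow from the comparison just proved. Since $\gamma((q^n))=(1-q)/q^2$, Theorem \ref{main}\,(2) gives $q_*<1$.

Finally, for $d_n=q^n$ and $t_n:=r_n/d_n$ the recursion \eqref{rec} reads
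\[
t_n=\max\left\{qt_{n+1},\ \frac{1+q}2-\frac{1-q}{2qt_{n+2}}\right\}.
\]
If $q<q_0$, there is $\lambda\in[q,1)$ with $q(1+q)^2\le8\lambda(1-q)$. By the inequality of arithmetic and geometric means, the second entry is then at most $\lambda t_{n+2}$. Thus $t_n\le\lambda\max\{t_{n+1},t_{n+2}\}$, and $\rho_N(d)\to0$. By Theorem \ref{fine}, $q_*\ge q_0$.
\end{proof}

\section{Proof of Theorem \ref{kon}}
\begin{proof}
Take $n_k=2^k$ and $\sigma_k=2/5$. If $1\le nE_n(x)\le1+10^{-4}$ for all large $n$, then \eqref{forb} holds. So Proposition \ref{obst} gives the last statement of the theorem, and $C_*>1$.

For the upper bound fix $\e\in(0,\frac12)$. Choose $1=N_0<N_1<\cdots$ so that the numbers $R_j:=(1+4\e)d_{N_j}$ satisfy $R_{j+1}\le\e d_{N_j}$. For $N_j\le n<N_{j+1}$, writing $r=R_{j+1}$, put
\[
c_n:=\sqrt2\,r\ \text{ if }d_n\le\sqrt2\,r,\qquad c_n:=d_n+r\ \text{ otherwise}.
\]
These numbers do not increase on this range of $n$. By \eqref{step} there is $y_j\in Y_{N_{j+1}}$ with $c_n\le E_n(y_j)\le(1+\e)c_n$ on the range and
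\[
\|y_j\|\le(1+\e)c_{N_j}\le(1+\e)^2d_{N_j}\le R_j-R_{j+1}.
\]
So for any choice of signs the tails $z_j:=\sum_{i\ge j}\pm y_i$ satisfy $\|z_j\|\le R_j$.

As in \cite{Bo}, we choose the signs suitably. We require that
\[
E_{N_{j+1}-1}(z_j)\ge E_{N_{j+1}-1}(y_j)\quad\text{for all }j.
\]
For finite sums this is achieved by downward induction, since $E_n(y+z)+E_n(-y+z)\ge2E_n(y)$. A diagonal argument then gives one infinite sequence of signs.

Let $x:=z_0$ and $N_j\le n<N_{j+1}$, so that $E_n(x)=E_n(\pm y_j+z_{j+1})$. If $d_n\le\sqrt2\,r$, then
\[
d_n\le\sqrt2\,r\le E_n(x)\le(1+\e)(1+\sqrt2)\,r\le(1+\e)(1+4\e)(1+\sqrt2)\,d_n .
\]
Otherwise $d_n\le E_n(x)\le(1+\e)(d_n+2r)\le(1+\e)(1+\sqrt2)d_n$. Since $\e$ is arbitrary, $C_*\le1+\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{boch}}
If $B$ is a Hilbert space, statement (2) of the Introduction applies. Suppose that it is not. It suffices to find a suitable chain in a closed subspace of $L_2([0,1];B)$.

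By a {\em $B$-form} we mean a function $v\mapsto\|Jv\|^2$, where $J$ is a linear map into $L_2([0,1];B)$. Convergent series of $B$-forms with nonnegative coefficients are $B$-forms. So are continuous nonnegative Hermitian forms on separable Hilbert spaces.

\subsection{Auxiliary Results}
\begin{Lm}\label{gate}
There is $\delta>0$ such that for each separable Hilbert space $\hat H$ there are $B$-forms $\phi_\pm$ on $\F\times\hat H$ with the following properties. They depend only on $|f|$ and $|z|$, they satisfy $\phi_\pm(f,0)=|f|^2$ and $\phi_\pm(0,z)=|z|^2$, and
\[
\phi_\pm(f,z)-|f|^2\to(1\pm\delta)|z|^2\quad\text{as }|f|\to\infty,
\]
uniformly for bounded $z$.
\end{Lm}
\begin{proof}
Let $G_1,G_2$ be independent standard $\F$-valued Gaussian variables. Take a pair $\xi,\zeta\in B$ violating the parallelogram law, and let the unitary group of $\F^2$ act on this pair. The function $\|\xi\|^2+\|\zeta\|^2$ is not constant on the orbit. The function $\mathbb E\|G_1\xi+G_2\zeta\|^2$ is constant on it, and equals the Haar average of the former one. Hence there are pairs for which
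\[
F(t):=\mathbb E\|G_1\xi+\sqrt t\,G_2\zeta\|^2
\]
satisfies $F(1)-F(0)>\|\zeta\|^2$, and pairs for which the reverse strict inequality holds. In both cases $\zeta\ne0$.

The function $F$ is continuous for $t\ge0$ and smooth for $t>0$. So $F'(t_0)$ is greater, respectively smaller, than $\|\zeta\|^2$ at some $t_0>0$. Let $\Gamma$ be a linear isometry of $\hat H$ onto a space of Gaussian variables independent of $G_1,G_2$. For $f\ne0$,
\[
\mathbb E\bigl\|f(G_1\xi+\sqrt{t_0}\,G_2\zeta)+(\Gamma z)\zeta\bigr\|^2=|f|^2F\bigl(t_0+|z|^2/|f|^2\bigr).
\]
After rescaling $f$ and $z$ we obtain two forms with limits $(1+\delta_1)|z|^2$ and $(1-\delta_2)|z|^2$, where $\delta_1,\delta_2>0$. A convex combination with $|f|^2+|z|^2$ makes the two deviations equal.
\end{proof}

The effect of Lemma \ref{gate} may be very small. We magnify it by triangular truncation of the Hilbert matrix, whose unboundedness is classical; see \cite{KP}.

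Fix $\nu\in\mathbb N$. Let $H$ be the $\ell_2$ space over the nonempty finite words in the alphabet $\{0,\dots,\nu\}$. Then $\hat H:=\F\oplus H$ is the $\ell_2$ space over all words. Splitting off the first letter identifies $u\in H$ with $(b_0,\dots,b_\nu)\in\hat H^{\nu+1}$.

For $1\le i,j\le\nu$ put $m_{ij}:=1/(\pi(j-i))$ if $i\ne j$, and $m_{ii}:=0$. This matrix has norm at most $1$ by Hilbert's inequality \cite[Th.\,294]{HLP}. For $u\in H$, $f\in\F^\nu$ and $y\in\hat H$ write $a:=y/\sqrt\nu$ and $\beta_j:=\sum_im_{ij}b_i$, and set
\begin{multline*}
U(u,f,y):=4|u|^2+|b_0-y|^2\\
+\sum_{j=1}^\nu\Bigl(\phi_+(f_j,a+\beta_j)+\phi_-(f_j,a-\beta_j)+2|b_j|^2-2|\beta_j|^2\Bigr).
\end{multline*}
Then $U-4|u|^2$ is a $B$-form. Since $U$ is convex and even in each $f_j$, replacing $f_j$ by $0$ does not increase it. For $f=0$ the sum over $j$ equals $2|y|^2+2\sum_{j\ge1}|b_j|^2$. Hence
\begin{equation}\label{min}
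\min_{u,f}U(u,f,y)=\tfrac{14}5|y|^2 .
\end{equation}

Let $f^{(i)}$ be obtained from $f$ by replacing each $f_j$ with $j<i$ by $0$. Given $b_{i+1},\dots,b_\nu$, let $\hat b_i$ be the last component of the unique minimizer of $(b_0,\dots,b_i)\mapsto U(u,f^{(i)},y)$. Define $u^*(f,y)=(b_0^*,\dots,b_\nu^*)$ by downward induction: $b_i^*$ is $\hat b_i$ computed for $b^*_{i+1},\dots,b^*_\nu$.

The functions being minimized remain convex after subtraction of $4|u|^2$. If two such functions differ by at most $\e$ on a set containing both minimizers, then the minimizers differ by at most $\sqrt\e$. In particular, $\hat b_i$ is uniformly continuous in all its arguments on bounded sets.

\begin{Lm}\label{amp}
All components of $u^*(f,y)$ are scalar multiples of $y$. If $\nu$ is large, then for some $\kappa>0$ and all $f,y$,
\[
|u^*(f,y)|\ge\min\bigl\{16|y|,\ \kappa\min_j|f_j|\bigr\}.
\]
\end{Lm}
\begin{proof}
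The first statement follows from the uniqueness of minimizers and the invariance of $U$ under the unitary maps of $\hat H$ fixing $y$.

Let $|y|=1$ and $\min_j|f_j|\to\infty$. By Lemma \ref{gate}, the function $U(u,f^{(i)},y)-2\sum_{j\ge i}|f_j|^2$, which is at least $4|u|^2$, converges uniformly on bounded sets to
\[
4|b_0|^2+|b_0-y|^2+2|y|^2+6\sum_{l\ge1}|b_l|^2+4\delta\sum_{j\ge i}\re\langle a,\beta_j\rangle\qquad(i\ge1).
\]
In this limit the variables $b_l$ separate. By downward induction, $b_i^*\to-\frac\delta3\bigl(\sum_{j\ge i}m_{ij}\bigr)a$. Therefore
\[
\sum_{i\ge1}|b_i^*|^2\longrightarrow\frac{\delta^2}{9\pi^2\nu}\sum_{i=1}^\nu\Bigl(\sum_{l=1}^{\nu-i}\frac1l\Bigr)^2,
\]
which exceeds $16^2$ for large $\nu$. By homogeneity, there is $\kappa>0$ such that $|u^*|\ge16|y|$ whenever $|y|\le5\kappa\min_j|f_j|$. In the opposite case use $b_0^*=y/5$.
\end{proof}

\subsection{Construction of the Chain}
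Fix $\nu$ as in Lemma \ref{amp}. Let $X$ consist of the square summable sequences $x=(u_k,f_k,g_k)_{k\ge1}$ with terms in $H\times\F^\nu\times\F$. Put $y_k:=(g_k,u_{k+1})\in\hat H$ and $U_k:=U(u_k,f_k,y_k)$, and define
\[
\|x\|^2:=\tfrac{14}5|u_1|^2+\sum_k\bigl(U_k-\tfrac{14}5|u_k|^2\bigr)=\sum_k\bigl(U_k-\tfrac{14}5|u_{k+1}|^2\bigr).
\]
The first expression is a $B$-form equivalent to the square of the $\ell_2$ norm. So $X$ is isometric to a closed subspace of $L_2([0,1];B)$.

Order the variables of the $k$th group as follows, omitting the index $k$:
\[
b_0,\ b_1,\ f_1,\ b_2,\ f_2,\ \dots,\ b_\nu,\ f_\nu,\ g.
\]
The chain starts from $Y_1=\{0\}$ and adjoins one variable at a time, group after group.

By \eqref{min}, the terms $W_k:=U_k-\frac{14}5|u_{k+1}|^2$ are nonnegative. Whatever $u_{k+1}$ is, $W_k$ vanishes for suitable $u_k,f_k,g_k$. Hence, while the $k$th group is being adjoined,
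\begin{equation}\label{quot}
E_n(x)^2=\min W_k+\sum_{j>k}W_j,
\end{equation}
where the minimum is over the variables of this group already contained in $Y_n$.

Put $D_k:=2^{-k}$. We define $d\in\mathscr D$ by prescribing the differences $d_n^2-d_{n+1}^2$. In the $k$th group they equal
\[
\eta_kD_k^2\ \text{ for each }b_i,\qquad D_k^2\ \text{ for each }f_j,\qquad\tfrac{14}5\,4^{-k}D_k^2\ \text{ for }g.
\]
The numbers $\eta_k\in(0,1)$ are chosen below. The positive constants $c,c',C$ depend neither on $k$ nor on this choice.

Suppose that $x$ realizes $d$. By \eqref{quot}, $\sum_{j\ge k}W_j\le CD_k^2$. This sum is at least $\frac{14}5|u_k|^2$. Therefore $U_k\le CD_k^2$, and $u_k,f_k,y_k$ have norm at most $CD_k$. We now use \eqref{quot} for the three kinds of steps.

(a) At the step $g$, \eqref{min} gives $|g_k|=2^{-k}D_k$.

(b) At the step $f_j$, the new minimum is attained with $f_j=0$. As $\sqrt U$ is a seminorm, the square root of the minimum of $U_k$ drops by at most $\sqrt2\,|f_j|$. Hence $D_k^2\le CD_k|f_j|$, that is, $|f_j|\ge cD_k$.

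(c) At the step $b_i$, strong convexity gives $4|b_i-\hat b_i|^2\le\eta_kD_k^2$.

By (c), homogeneity and the uniform continuity of the maps $\hat b_i$, the numbers $\eta_k$ can be fixed in advance so small that
\[
|u_k-u_k^*|\le4^{-k}D_k,\qquad u_k^*:=u^*(f_k,y_k).
\]

Put $\alpha_k:=|u_k|/D_k$. By (a), $|y_k|/D_k\ge\max\{2^{-k},\alpha_{k+1}/2\}$. So (b) and Lemma \ref{amp} show that, for large $k$,
\[
\alpha_k\ge\frac{|u_k^*|}{2D_k}\ge\min\bigl\{c',\ \max\{2^{-k},4\alpha_{k+1}\}\bigr\}.
\]
Iterating, we get $\alpha_k\ge\min\{c',4^{N-k}2^{-N}\}$ for every $N>k$. Hence $\alpha_k\ge c'$ for all large $k$.

Finally, let $Q_m$ be the projection of $H$ onto the words of length at most $m$, and put $t_k(m):=|Q_mu_k|/|u_k|$. Since all components of $u_k^*$ are multiples of $y_k$,
\[
\frac{|Q_{m+1}u_k^*|}{|u_k^*|}=\frac{(|g_k|^2+|Q_mu_{k+1}|^2)^{1/2}}{|y_k|}\le t_{k+1}(m)+\frac{|g_k|}{|u_{k+1}|}.
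\]
As $\alpha_k,\alpha_{k+1}\ge c'$, it follows that $t_k(m+1)\le t_{k+1}(m)+C2^{-k}$ for all $m$ and all large $k$. Since $t_k(0)=0$, we obtain $t_k(m)\le2C\cdot2^{-k}$ for all $m$. But $t_k(m)\to1$ as $m\to\infty$, which is a contradiction for large $k$. Thus the chain does not realize $d$, and the theorem is proved.\qed

\end{document}
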